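\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sumast}{\sideset{}{^*}\sum}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Hybrid Subconvexity for $L\left(\frac12,\mathrm{Sym}^2 f\otimes\rho\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Let $f$ be a Hecke cusp form of weight $k$ and level one, and let $\rho$ be a holomorphic newform of prime level $P$, fixed weight and any nebentypus. Leung proved that $L\left(\frac12,\Sym^2f\otimes\rho\right)$ satisfies a subconvexity bound when $P^{1/4+\eta}<k<P^{21/17-\eta}$. We give a short proof of a stronger form of his main theorem, which widens the range to $P^{1/4+\eta}<k<P^{5/4-\eta}$. The delta method is used as a non-negative partition of unity, so that one mean square estimate disposes of all degenerate ranges. The remaining range needs neither Bessel functions nor stationary phase expansions.

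\section{Introduction and Statement of Results}

Throughout, $f$ is a holomorphic Hecke cusp form of even weight $k$ for $\mathrm{SL}_2(\Z)$, and $\rho$ is a holomorphic newform of prime level $P$, fixed weight $\kappa\geq1$ and nebentypus $\chi$ modulo $P$. The analytic conductor of $L(s,\Sym^2f\otimes\rho)$ at the central point has size $P^3k^4$, so the convexity bound is
\[
L\left(\tfrac12,\Sym^2f\otimes\rho\right)\ll_\varepsilon (P^{3/4}k)^{1+\varepsilon}.
\]
Interest in saving a power here comes from quantum unique ergodicity, which leads to such values with the degree two factor fixed.

Khan \cite{Khan} treated fixed $f$ with a conditional amplifier. Holowinsky, Munshi and Qi \cite{HMQ} let both forms vary. For trivial nebentypus and $\kappa\geq4$, they obtained subconvexity from a first moment when $P^{13/64+\eta}<k<P^{3/8-\eta}$. Munshi \cite{Mun} introduced a delta method approach to $\mathrm{GL}(3)\times\mathrm{GL}(2)$, which Kumar, Munshi and Singh \cite{KMS} applied to two varying levels. With a variant of the delta method, Leung \cite{Leung} reached $P^{1/4+\eta}<k<P^{21/17-\eta}$ for any nebentypus. We know of no other proof of his theorem.

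We keep the outline of \cite{Mun,Leung}: separate the coefficients, dualize both sums, and apply Cauchy--Schwarz and Poisson summation. In \cite{Leung} the $\mathrm{GL}(3)$ transform is analysed in four ranges, mostly by repeated stationary phase. Each range then requires a count of solutions to congruences, with a variant for the nebentypus. Three observations replace this work.
\begin{enumerate}
\item The transition range of the transform, everything beyond it, the non-oscillatory range and the moduli divisible by $P$ together occupy a small part of the circle. Cauchy--Schwarz and Parseval are enough there.
\item On the rest of the circle, the $\mathrm{GL}(3)$ transform is a Fourier transform followed by an operator that preserves our phase, up to a slowly varying amplitude. The amplitude never has to be computed.
\item After Poisson summation, the off-diagonal terms can be bounded by the spacing of Farey fractions.
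\end{enumerate}
The use of Parseval in (1) is modelled on the error term in Jutila's circle method \cite{Jut}. For (2) we use a standard integration by parts from the theory of pseudodifferential operators, and (3) is the usual spacing argument of the large sieve.

\subsection{The Delta Method as a Partition of Unity}

For $t>0$ put
\[
\omega(t)=2\sum_{j\geq1}(-1)^{j-1}e^{-\pi j^2t/2}.
\]
The following lemma is proved in Appendix \ref{AppDelta}.

\begin{lemma}\label{Delta}
We have $\omega\geq0$ and $t^j\omega^{(j)}(t)\ll_j e^{-t}$ for $j\geq0$. For all $C>0$ and $x\in\R$,
\[
1=\omega(C^2)+\sum_{c\geq1}\sum_{\substack{a\in\Z\\(a,c)=1}}\omega\left(\frac{c^2}{C^2}+C^2(cx-a)^2\right).
\]
\end{lemma}

Integrating against $e(nx)$ gives a delta symbol of the kind introduced by Duke, Friedlander and Iwaniec \cite{DFI}. Marmon and Vishe \cite[Prop.~1.2]{MV} described that symbol in terms of smooth arcs. Our proof rests on the theta relation for a plane lattice, and is close to the unfolding by which Nelson \cite{Nel} computes Petersson products. What we need from this version is that the weights are non-negative and that all arcs with the same denominator have the same shape.

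\subsection{Hybrid Subconvexity}

Let $\la(n)$ and $A(m,n)$ be the normalized coefficients of $\rho$ and $\Sym^2f$. Fix a small $\varepsilon>0$. Call a smooth function $V$ \emph{admissible} if it is supported on $[1,2]$ and $V^{(j)}\ll_jP^{(j+1)\varepsilon}$ for $j\geq0$. For such $V$ put
\[
S_d(N)=\sum_{n\geq1}\la(dn)A(1,n)V\left(\frac{d^3n}{N}\right).
\]
The standard reduction to these sums is carried out in Section \ref{SetupSection}.

\begin{lemma}\label{Setup}
If $k\leq P^{5/4}$, then for some $\frac12\leq N\leq P^{3/2+\varepsilon}k^2$ and some admissible $V$,
\[
L\left(\tfrac12,\Sym^2f\otimes\rho\right)\ll 1+\frac{P^{\varepsilon}}{\sqrt N}\sum_{\substack{d,m\geq1\\(dm,P)=1}}\left|S_d(N/m^2)\right|.
\]
\end{lemma}

Sections \ref{Analysis} and \ref{Final} prove the main theorem.

\begin{thm}\label{Main}
Let $V$ be admissible, $P>k^\varepsilon$, $N\leq P^{3/2+\varepsilon}k^2$ and $(d,P)=1$. Then
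\begin{equation}\label{Trivial}
S_d(N)\ll P^{O(\varepsilon)}\frac{N}{d^3}.
\end{equation}
If also $k\leq P^{5/4}$, then
\begin{equation}\label{MainBound}
S_d(N)\ll P^{O(\varepsilon)}\left(\frac{P^{1/10}N^{19/20}}{d^{57/20}}+\frac{P^{1/6}k^{2/3}N^{3/4}}{d^{9/4}}\right).
\end{equation}
\end{thm}

\begin{remark}
After the customary renaming of $\varepsilon$, this contains \cite[Thm 1.2]{Leung}. That theorem consists of \eqref{Trivial} and two more bounds, both under extra conditions on $d$ and $N$. For $P^{1/4}<k\leq P^{6/5}$ its bound is
\[
P^\varepsilon\left(\frac{P^{1/10}N^{19/20}}{d^{12/5}}+\frac{P^{1/6}k^{2/3}N^{3/4}}{d^{3/2}}+\frac{P^{1/6}k^{1/3}N^{5/6}}{d^2}+\frac{P^{1/2}N^{3/4}}{d^2}\right),
\]
whose first two terms already dominate \eqref{MainBound}. For $P^{6/5}\leq k<P^{21/17}$ its bound is $P^{1/12+\varepsilon}k^{53/72}N^{3/4}d^{-19/12}$. This also dominates \eqref{MainBound}, because $k\geq P^{6/5}$ gives
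\[
P^{1/10-\varepsilon}N^{1/5}\leq (Pk)^{2/5}\leq P^{1/6}k^{2/3}\leq P^{1/12}k^{53/72}.
\]
\end{remark}

In Section \ref{CorSection} we deduce the bound for the central value.

\begin{cor}\label{MainCor}
For $k\leq P^{5/4}$ and every $\varepsilon>0$,
\[
L\left(\tfrac12,\Sym^2f\otimes\rho\right)\ll_{\kappa,\varepsilon}P^\varepsilon\left(P^{31/40}k^{9/10}+P^{13/24}k^{7/6}\right).
\]
For $\eta>0$ and $P^{1/4+\eta}<k<P^{5/4-\eta}$, this is $O\left((P^3k^4)^{1/4-\eta/80+\varepsilon}\right)$.
\end{cor}

The endpoint $5/4$ is the one suggested by the heuristic in \cite[\S3]{Leung}, where the loss to $21/17$ is attributed to the transition range.

\section{Notations}

We write $e(x)=e^{2\pi ix}$ and $\tilde h(s)=\int_0^\infty h(y)y^{s-1}dy$. A star restricts a sum to reduced residues, and $S(a,b;c)$ is the Kloosterman sum. Put $Z=P^\varepsilon$. Then
\[
a\lle b\quad\text{means}\quad a\ll Z^{O(1)}b.
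\]
Constants in exponents depend at most on $\kappa$. The constant in $\ll$ may also depend on $\varepsilon$, on the order of a derivative, and on the constants in the definition of admissibility. We may assume that $P$ is large. A quantity is \emph{negligible}, written $O(P^{-\infty})$, if it is $O_j(P^{-j})$ for every $j$. We omit negligible terms from upper bounds.

For $\Delta\geq1$, a smooth function $H$ is \emph{$\Delta$-flat} if
\[
H^{(j)}\ll_jZ^{O(j+1)}\Delta^j\qquad(j\geq0).
\]
\emph{Flat} means $1$-flat.

\section{Sketch of Proof of Theorem \ref{Main} in the Generic Case}

This section is only a guide. Take $d=1$, write $S_1(N)$ as the integral over the circle of a product of two Fourier series, and insert Lemma \ref{Delta}. Most points of the circle are $a/c+u/N$ with $c\asymp C$ and $|u|\asymp T=N/C^2$. There the modularity of $\rho$ produces a sum over $m\ll PT$ with the explicit oscillation $e(-mN/(c^2Pu))$.

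Next apply $\mathrm{GL}(3)$ Voronoi summation. Its Fourier transform part undoes the $u$-integral. The remaining part is a dilation by $(k/2\pi)^2$, blurred on the relative scale $1/T+T^2/k^2$. This scale is $O(T^{-1/2})$ when $T\leq k^{4/5}$. We arrive at sums like
\[
\frac1{k\sqrt P}\sum_{n\asymp Ck^2}A(n,1)\sum_{c\asymp C}\sum_{m\asymp PT}\overline{\la(m)}\,H_{c,m}\left(\frac n{Ck^2}\right)e\left(-\frac{P\overline mn}{c}-\frac{cmk^2}{4\pi^2Pn}\right),
\]
where all we know of $H_{c,m}$ is that it is $\sqrt T$-flat. That is enough for Cauchy--Schwarz and Poisson summation in $n$. The diagonal contributes $k^2NC$ to $|S_1(N)|^2$, and the off-diagonal contributes $PN^{5/2}/C^2$.

The arcs with $|u|>k^{4/5}$ have measure about $T/k^{4/5}$, so Parseval bounds their contribution to $|S_1(N)|^2$ by $N^2T/k^{4/5}$. For $N=P^{3/2}k^2$, this is below the off-diagonal term exactly when $k\leq P^{5/4}$.

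\section{Preliminaries}

\subsection{Holomorphic Hecke Cusp Forms}

Write $\rho(z)=\sum_{n\geq1}\la(n)n^{(\kappa-1)/2}e(nz)$, and let $\overline\rho$ be the form with conjugate coefficients. We use the bound $\la(n)\ll_\delta n^\delta$, valid for all $\delta>0$ (Deligne, and Deligne--Serre for $\kappa=1$), the Hecke relation
\begin{equation}\label{Hecke2}
\la(dn)=\sum_{\ell\mid(d,n)}\mu(\ell)\chi(\ell)\la(d/\ell)\la(n/\ell),
\end{equation}
and the Fricke relation $\rho(-1/(Pz))=\eta_\rho(\sqrt Pz)^\kappa\overline\rho(z)$ with $|\eta_\rho|=1$; see \cite{AL}. The next lemma takes the place of $\mathrm{GL}(2)$ Voronoi summation.

\begin{lemma}\label{Modular}
Let $\ell$ be squarefree and prime to $P$, and put $g(z)=\ell^{(\kappa-1)/2}\rho(\ell z)$. Let $c\geq1$, $(a,c)=1$, $\ell_2=\ell/(\ell,c)$ and $Q=\ell P/(\ell P,c)$. For $\operatorname{Im}w>0$,
\[
g\left(\frac ac+w\right)=\frac{\eta_{a,c}}{\sqrt{\ell_2}\,(c\sqrt Qw)^\kappa}\sum_{m\geq1}b(m)m^{\frac{\kappa-1}2}e\left(-\frac{m\overline{aQ}}c-\frac m{c^2Qw}\right).
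\]
Here $b(m)\ll_\delta m^\delta$ depends on $a,c$ only through $(\ell P,c)$, and $|\eta_{a,c}|=1$. If $P\nmid c$, then $\eta_{a,c}$ does not depend on $a$.
\end{lemma}

\begin{proof}
First let $\ell=1$. Choose integers $u,v$ with $aQu+cv=1$ and put $z=-u/c-1/(c^2Qw)$. The matrix $\left(\begin{smallmatrix}aQ&-v\\cQ&uQ\end{smallmatrix}\right)$ has determinant $Q$ and sends $z$ to $a/c+w$, and $cQz+uQ=-1/(cw)$. If $P\mid c$, it lies in $\Gamma_0(P)$, and the formula holds with $b=\la$. Otherwise it equals
$\left(\begin{smallmatrix}v&a\\-uP&c\end{smallmatrix}\right)\left(\begin{smallmatrix}0&-1\\P&0\end{smallmatrix}\right)$,
and the formula holds with $b=\overline\la$ and $\eta_{a,c}=(-1)^\kappa\chi(c)\eta_\rho$.

In general put $\ell_1=(\ell,c)$. Apply the case just proved at the reduced fraction $a\ell_2/(c/\ell_1)$, with $\ell w$ in place of $w$, and let $m$ be $\ell_1$ times the summation variable. Then $b(m)$ is $\la(m/\ell_1)$ or its conjugate if $\ell_1\mid m$, and is zero otherwise.
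\end{proof}

\subsection{Symmetric Square \texorpdfstring{$L$}{L}-function}

By \cite{GJ}, $\Sym^2f$ is cuspidal of level one on $\mathrm{GL}(3)$. Deligne's bound gives $A(m,n)\ll_\delta(mn)^\delta$, and we have
\begin{equation}\label{Hecke3}
A(m,n)=\sum_{d\mid(m,n)}\mu(d)A(m/d,1)A(1,n/d).
\end{equation}
We quote the formula of Miller and Schmid \cite[Thm 1.18]{MS}, as specialized to $\Sym^2f$ in \cite[\S4]{HMQ}, with the variable $s$ shifted by $1$.

\begin{lemma}[$\mathrm{GL}(3)$ Voronoi Summation]\label{Voronoi}
For $\psi\in C_c^\infty(\R^+)$, $c\geq1$ and $(a,c)=1$,
\[
\sum_{n\geq1}A(1,n)e\left(\frac{an}c\right)\psi(n)=c\sum_\pm\sum_{n_1\mid c}\sum_{n\geq1}\frac{A(n,n_1)}{nn_1}S\left(\overline a,\pm n;\frac c{n_1}\right)\Psi_\pm\left(\frac{nn_1^2}{c^3}\right),
\]
where
\[
\Psi_\pm(x)=\frac1{4\pi^{5/2}i}\int_{(2)}(\pi^3x)^{1-s}\left(\frac{\Gamma(\frac{1+s}2)}{\Gamma(\frac{2-s}2)}\mp i\frac{\Gamma(\frac s2)}{\Gamma(\frac{1-s}2)}\right)\frac{\Gamma(\frac{k-1+s}2)\Gamma(\frac{k+s}2)}{\Gamma(\frac{k-s}2)\Gamma(\frac{k+1-s}2)}\,\tilde\psi(1-s)\,ds.
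\]
\end{lemma}

To factor this transform, put $K=k/(2\pi)$ and
\[
\psi_\pm(\xi)=\int_\R\psi(t)e(\pm t\xi)\,dt,\qquad \gamma(s)=k^{1-2s}\frac{\Gamma(k-1+s)}{\Gamma(k-s)},\qquad h^*(y)=\frac1{2\pi i}\int_{(2)}\gamma(s)\tilde h(s)y^{-s}ds.
\]
The map $h\mapsto h^*$ sees only the values of $h$ on $\R^+$, and it commutes with dilations. By the duplication and reflection formulas, the bracket in Lemma \ref{Voronoi} equals $\mp i\pi^{-1/2}2^{1-s}\Gamma(s)e^{\pm\pi is/2}$, and the quotient after it equals $(2/k)^{1-2s}\gamma(s)$. For $\operatorname{Re}s>0$, the Mellin transform of $\psi_\pm$ is $(2\pi)^{-s}\Gamma(s)e^{\pm\pi is/2}\tilde\psi(1-s)$. Hence
\begin{equation}\label{Factor}
\Psi_\pm(x)=\mp\frac{ix}K\,\psi_\pm^*\left(\frac x{K^2}\right).
\end{equation}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-function and Approximate Functional Equation}

We have
\[
L(s,\Sym^2f\otimes\rho)=\sum_{r\geq1}\frac{a(r)}{r^s},\qquad a(r)=\sum_{m^2n=r}\chi(m)A(m,n)\la(n).
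\]
By Rankin--Selberg theory \cite{JPSS}, the completed function is entire and satisfies the usual functional equation, with conductor $P^3$ and gamma factor
\[
(2\pi)^{-3s}\,\Gamma\left(s+\tfrac{\kappa-1}2\right)\Gamma\left(s+k-1+\tfrac{\kappa-1}2\right)\Gamma\left(s+\left|k-1-\tfrac{\kappa-1}2\right|\right).
\]
Thus \cite[Thm 5.3, Prop.~5.4]{IK} gives a smooth real function $U$ such that, for all $i,j\geq0$,
\begin{equation}\label{AFE}
\left|L\left(\tfrac12,\Sym^2f\otimes\rho\right)\right|\leq2\left|\sum_{r\geq1}\frac{a(r)}{\sqrt r}U\left(\frac r{P^{3/2}k^2}\right)\right|,\qquad y^jU^{(j)}(y)\ll_{i,j}(1+y)^{-i}.
\end{equation}

\section{Setup: Proof of Lemma \ref{Setup}}\label{SetupSection}

Apply a smooth partition of unity to \eqref{AFE}. Up to a negligible error, this leaves $O(\log P)$ sums $N^{-1/2}\sum_ra(r)V(r/N)$, with $\frac12\leq N\leq P^{3/2+\varepsilon}k^2$ and $V$ admissible. By \eqref{Hecke3},
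\[
\sum_ra(r)V(r/N)=\sum_{d,m\geq1}\mu(d)\chi(dm)A(m,1)S_d(N/m^2).
\]
Only $m^2\leq2N$ and $(dm,P)=1$ contribute. Deligne's bound for $A(m,1)$ now proves the lemma. \qed

\section{Analysis of \texorpdfstring{$S_d(N)$}{Sd(N)}}\label{Analysis}

\subsection{Trivial Bound}

Put $X=N/d^3$. The sum $S_d(N)$ has at most $2X$ terms, each of which is $\lle1$. This proves \eqref{Trivial}.

From now on $k\leq P^{5/4}$ and $X\geq\frac12$. Then $d\leq P^{O(1)}$ and
\begin{equation}\label{Xsize}
X\lle P^{3/2}k^2\leq P^2k^{8/5}\leq P^4.
\end{equation}
By \eqref{Hecke2}, it suffices to prove the bound \eqref{MainBound} for
\[
S=\sum_{r\geq1}\la(r)A(1,\ell r)V(\ell r/X),
\]
where $\ell$ is a squarefree divisor of $d$. We will show that
\begin{equation}\label{Goal}
|S|^2\lle k^2XC+\frac{PX^{5/2}}{C^2}+\frac{XC^3}P\qquad\text{whenever}\qquad P^{1/2}X^{1/4}\leq C\leq X^{1/2}.
\end{equation}
Fix such a $C$. Its existence forces $X\geq P^2$, and hence $C\geq P$.

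\subsection{Application of the Delta Method}

With $g$ as in Lemma \ref{Modular}, put
\[
G(x)=X^{-\frac{\kappa-1}2}g\left(x+\frac iX\right),\qquad F(x)=\sum_nA(1,n)W\left(\frac nX\right)e(-nx),\qquad W(y)=V(y)y^{-\frac{\kappa-1}2}e^{2\pi y}.
\]
Then $S=\int_0^1G(x)F(x)\,dx$, and $\int_0^1|F|^2\lle X$ by Parseval.

Fix a smooth non-negative partition $1=\sum_{T=1,2,4,\dots}\varphi_T(u/T)$ of the real line. Here $\varphi_1$ is supported on $[-2,2]$, and the $\varphi_T$ with $T\geq2$ all equal one function supported on $\frac12\leq|y|\leq2$. A \emph{block} $\cB$ consists of two numbers $B,T\in\{1,2,4,\dots\}$ and the set $\cC$ of all $c\in[B,2B)$ with a prescribed value of $(\ell P,c)$. The data $\ell_2$, $Q$, $b(m)$ of Lemma \ref{Modular} are constant on $\cC$. Put
\[
w_c(y)=\varphi_T(y)\,\omega\left(\frac{c^2}{C^2}+\frac{c^2C^2T^2y^2}{X^2}\right),\qquad\Omega(x)=\sum_{c\in\cC}\sum_{(a,c)=1}w_c\left(\frac XT\left(x-\frac ac\right)\right).
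\]
By Lemma \ref{Delta}, we have $0\leq w_c\leq\varphi_T$ and $0\leq\Omega\leq1$, and $w_c$ is flat for $T\geq2$. Up to a negligible error, $S$ is the sum over all blocks of
\begin{equation}\label{Block}
S(\cB)=\int_0^1GF\Omega=\frac TX\sum_{c\in\cC}\ \sumast_{a\bmod c}\int_\R w_c(y)\,(GF)\left(\frac ac+\frac{Ty}X\right)dy.
\end{equation}
Since $\omega(t)\ll e^{-t}$, we may restrict, with negligible total error, to blocks with
\begin{equation}\label{Range}
B\leq ZC,\qquad BT\leq ZX/C.
\end{equation}
(For $T=1$ the first condition implies the second.) There are $\lle1$ such blocks, so it is enough to prove \eqref{Goal} for each $S(\cB)$.

Put
\[
M=\frac{QB^2T^2}X,\qquad\nu=\frac mM\frac{B^2}{c^2},\qquad\Phi_\nu(y)=\frac{\nu^{(\kappa-1)/2}}{(y+i/T)^\kappa}\,e\left(-\frac{\nu T}{y+i/T}\right).
\]
On the support of $\varphi_T$ we have $\frac14\leq|y+i/T|^2\leq5$, so $\Phi_\nu(y)\ll\nu^{(\kappa-1)/2}e^{-\nu}$. For these $y$, Lemma \ref{Modular} with $w=(Ty+i)/X$ gives
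\begin{equation}\label{GDual}
G\left(\frac ac+\frac{Ty}X\right)=\eta_{a,c}\frac Bc\sqrt{\frac X{\ell_2M}}\sum_{m\leq ZM}b(m)e\left(-\frac{m\overline{aQ}}c\right)\Phi_\nu(y)+O(P^{-\infty}).
\end{equation}
The oscillation of $\Phi_\nu$ is explicit and stable under small shifts. Indeed, for real $v$ and $z=i-v$,
\begin{equation}\label{Phase}
\Phi_\nu\left(y-\frac vT\right)e\left(\frac{\nu T}y\right)=\frac{\nu^{(\kappa-1)/2}}{(y+z/T)^\kappa}\,e\left(\frac{\nu z}{y(y+z/T)}\right).
\end{equation}
The last exponential has modulus at most $1$. So the right side is flat in $y$ provided that $\nu\leq Z$, $|v|\leq Z^2$, and $|y|$ and $|y-v/T|$ lie in $[\frac14,4]$.

\subsection{A Mean Square Bound}

\begin{lemma}\label{MeanSquare}
Every block satisfying \eqref{Range} has $|S(\cB)|^2\lle X|\cC|BT$.
\end{lemma}

\begin{proof}
Since $0\leq\Omega\leq1$, Cauchy--Schwarz gives $|S(\cB)|^2\lle X\int_0^1|G|^2\Omega$. Unfold this integral as in \eqref{Block} and insert \eqref{GDual}. Replace $w_c$ by $\varphi_T$, and extend the sum over $\overline{aQ}$ to all residues modulo $c$. Writing $\nu'$ for the value of $\nu$ at $m'$, we get
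\[
\int_0^1|G|^2\Omega\lle\frac{BT}{\ell_2M}\sum_{c\in\cC}\sum_{\substack{m,m'\leq ZM\\m\equiv m'\bmod c}}\left|\int_\R\varphi_T\Phi_\nu\overline{\Phi_{\nu'}}\,dy\right|.
\]
The last integral is $\lle(1+T|m-m'|/M)^{-2}$. This is trivial for $T=1$. For $T\geq2$ it follows from \eqref{Phase} with $v=0$ and two integrations by parts. Therefore
\[
\int_0^1|G|^2\Omega\lle\frac{|\cC|BT}{\ell_2}\left(1+\frac M{BT}\right).
\]
Finally, $M/(\ell_2BT)\leq PBT/X\leq ZP/C\leq Z$.
\end{proof}

Let $L=L(\kappa)\geq3$ be large enough for the application of Lemma \ref{Preserve} below. Call a block satisfying \eqref{Range} \emph{generic} if
\[
P\nmid c\ \text{ for }c\in\cC,\qquad Z^L\leq T\leq k^{4/5}.
\]
Lemma \ref{MeanSquare} will suffice for all other blocks. In the rest of this section $\cB$ is generic. Thus $Q=\ell_2P$, and $\eta_{a,c}$ does not depend on $a$.

\subsection{Voronoi Summation}

Insert \eqref{GDual} into \eqref{Block}. For given $c,m,a$, the $y$-integral is
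\[
\sum_nA(1,n)e\left(-\frac{an}c\right)\psi(n),\qquad\psi(t)=W\left(\frac tX\right)\int_\R(w_c\Phi_\nu)(y)\,e\left(-\frac{tTy}X\right)dy.
\]
With $\check W(v)=\int W(t)e(tv)\,dt$, a change of variable gives
\[
\psi_\pm(\xi)=\frac XTh_\pm\left(\frac{X\xi}T\right),\qquad h_\pm(y)=\int_\R\check W(v)\,(w_c\Phi_\nu)\left(\pm y-\frac vT\right)dv.
\]
The range $|v|>Z^2$ contributes a function all of whose Schwartz seminorms are negligible. By \eqref{GammaSize}, its contribution to $h_\pm^*(y)$ is $O(P^{-\infty}y^{-2})$. For $y>0$, the range $|v|\leq Z^2$ contributes $e(\mp\nu T/y)$ times a flat function supported on $[\frac14,4]$; this follows from \eqref{Phase} and $Z^2\leq T/4$. Lemma \ref{Preserve} therefore gives
\[
h_\pm^*(y)=H(y)e(\mp\nu T/y)+O(P^{-\infty}y^{-2}),
\]
with $H$ a $\sqrt T$-flat function supported on $[\frac1{16},16]$.

Now apply Lemma \ref{Voronoi} and \eqref{Factor}. Put
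\[
\tilde N=\frac{K^2B^3T}X,\qquad Y=\frac{\tilde N}{n_1^2},\qquad\tau_{c,m}=\frac{Tcm}{BM}\lle T.
\]
The function $h_\pm^*$ is evaluated at $(n/Y)(B/c)^3$. Up to a negligible error, the $y$-integral thus equals
\begin{equation}\label{FDual}
\sum_\pm\frac{\mp iX}{TKc^2}\sum_{n_1\mid c}n_1\sum_{n\geq1}A(n,n_1)S\left(-\overline a,\pm n;\frac c{n_1}\right)H_{c,m}^\pm\left(\frac nY\right)e\left(\mp\frac{\tau_{c,m}Y}n\right),
\end{equation}
where $H_{c,m}^\pm$ is $\sqrt T$-flat, supported on $[\frac1{16},128]$, and independent of $a$.

\subsection{Character Sum}

Fix $n_1<2B$, and write $c=qn_1$ and $R=B/n_1$. Opening the Kloosterman sum gives
\[
\sumast_{a\bmod c}e\left(-\frac{m\overline{aQ}}c\right)S(-\overline a,\pm n;q)=\sumast_{x\bmod q}e\left(\pm\frac{nx}q\right)\sumast_{a\bmod c}e\left(\frac{a(m+Qn_1\overline x)}c\right).
\]
The inner sum is a Ramanujan sum, so its modulus is at most
\[
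r(\theta,m):=\gcd(c,m+Qn_1\overline x),\qquad\theta=x/q.
\]
Here $\theta$ runs over the reduced fractions modulo $1$ with $qn_1\in\cC$. There are $O(R^2)$ of them, they are $(2R)^{-2}$-spaced, and $\theta$ determines $c$. Since $\sum_{u\bmod c}\gcd(c,u)\lle B$, we have
\begin{equation}\label{Gcd}
\sum_{m_0<m\leq m_0+c}r(\theta,m)\lle B\quad\text{for all }m_0,\qquad\qquad\sum_\theta\sum_{m\leq ZM}r(\theta,m)\lle RMB.
\end{equation}
For the second bound, sum over $x$ first, and note that the residues $Qn_1\overline x$ are distinct modulo $c$.

\subsection{Cauchy--Schwarz and Poisson Summation}

The factors in \eqref{Block}, \eqref{GDual} and \eqref{FDual} have a product of size
\[
\frac TX\cdot\sqrt{\frac X{\ell_2M}}\cdot\frac{Xn_1}{TKB^2}=\sqrt{\frac T{\ell_2BMY}}.
\]
Only $n\leq128Y$ occur, so we may assume $Y\gg1$. Also $A(n,n_1)\lle1$. Cauchy--Schwarz in $n$ gives
\begin{equation}\label{Cauchy}
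S(\cB)\lle\sqrt{\frac T{\ell_2BM}}\sum_\pm\sum_{n_1<2B}\Sigma^{1/2},\qquad
\Sigma=\sum_{n\geq1}\left|\sum_\theta\sum_{m\leq ZM}\alpha(\theta,m)H_{c,m}^\pm\left(\frac nY\right)e\left(\pm n\theta\mp\frac{\tau_{c,m}Y}n\right)\right|^2,
\end{equation}
with coefficients $\alpha(\theta,m)\lle r(\theta,m)$ that do not depend on $n$.

Open the square and apply Poisson summation in $n$. Lemma \ref{Integral} bounds the resulting integrals, and we obtain
\[
\Sigma\lle Y\sum_{\theta,\theta'}\sum_{m,m'\leq ZM}r(\theta,m)r(\theta',m')\sum_{j\in\Z}\min\left\{\frac{\sqrt T}{\sqrt T+|D|+|\tau_{c,m}-\tau_{c',m'}|},\frac{T^2}{D^2}\right\},\qquad D=Y(\theta-\theta'-j).
\]

\subsubsection{Diagonal $D=0$}
Here $\theta=\theta'$, so $c=c'$ and $|\tau_{c,m}-\tau_{c,m'}|\geq T|m-m'|/M$. Split the range of $m'-m$ into intervals of length $c$. By the first bound in \eqref{Gcd}, the sum over $m'$ is
\[
\lle B\sum_{0\leq i\leq ZM/c}\left(1+\frac{ic\sqrt T}M\right)^{-1}\lle B+\frac M{\sqrt T}.
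\]
By the second bound, the diagonal contributes $\lle YRMB(B+M/\sqrt T)$.

\subsubsection{Off-diagonal $D\neq0$}
Drop the term $|\tau_{c,m}-\tau_{c',m'}|$. By \eqref{Gcd}, the sums over $m$ and $m'$ are each $\lle M+B$. For fixed $\theta$, the values of $D$ are separated from each other and from $0$ by at least $\Delta=Y/(2R)^2$. The sum over $\theta'$ and $j$ is therefore
\[
\ll\sum_{i\geq1}\min\left\{\frac{\sqrt T}{i\Delta},\frac{T^2}{i^2\Delta^2}\right\}\lle\frac{R^2\sqrt T}Y.
\]
Summing over $\theta$, we see that the off-diagonal contributes $\lle R^4\sqrt T(M+B)^2$.

Since $Y=\tilde N/n_1^2$ and $R=B/n_1$, the two estimates give
\begin{equation}\label{Sigma}
\Sigma\lle n_1^{-3}\left(\tilde NB^2M\left(B+\frac M{\sqrt T}\right)+B^4\sqrt T\,(M^2+B^2)\right).
\end{equation}

\section{Final Bound: Finishing the Proof of Theorem \ref{Main}}\label{Final}

\subsection{Generic Blocks}

Insert \eqref{Sigma} into \eqref{Cauchy}. The sum over $n_1$ converges. Using $M=\ell_2PB^2T^2/X$, $\tilde N\asymp k^2B^3T/X$ and $\ell_2\geq1$, and then \eqref{Range}, we find
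\begin{align*}
|S(\cB)|^2&\lle\frac{k^2B^5T^2}X+\frac{k^2PB^6T^{7/2}}{X^2}+\frac{PB^5T^{7/2}}X+\frac{XB^3}{P\sqrt T}\\
&\lle k^2XC+\frac{k^2PX^{3/2}}C+\frac{PX^{5/2}}{C^2}+\frac{XC^3}P.
\end{align*}
The second term is at most the first, because $C^2\geq P\sqrt X$. This is the bound in \eqref{Goal}.

\subsection{The Other Blocks}

We use Lemma \ref{MeanSquare}, together with \eqref{Xsize} and \eqref{Range}.
\begin{itemize}
\item If $T>k^{4/5}$, then $|S(\cB)|^2\lle X(BT)^2/T\lle X^3/(C^2k^{4/5})\lle PX^{5/2}/C^2$.
\item If $T<Z^L$, then $|S(\cB)|^2\lle XC^2\leq XC^3/P$.
\item If $P$ divides the moduli, then $|\cC|\leq2B/P$, so $|S(\cB)|^2\lle X^2/P\lle XC^3/P$. The last step uses $X\lle PX^{3/4}\leq C^3$.
\end{itemize}
This completes the proof of \eqref{Goal}.

\subsection{Conclusion}

Choose
\[
C=\min\left\{P^{2/5}X^{3/10},\ P^{1/3}X^{1/2}k^{-2/3}\right\}.
\]
We claim that
\[
S\lle\frac{P^{1/2}X^{5/4}}C=\max\left\{P^{1/10}X^{19/20},\ P^{1/6}k^{2/3}X^{3/4}\right\}.
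\]
If $C<P^{1/2}X^{1/4}$, this follows from the trivial bound $S\lle X$. Otherwise $P^{2/5}X^{3/10}\geq P^{1/2}X^{1/4}$, so $X\geq P^2$ and $C\leq X^{1/2}$. Then \eqref{Goal} applies, and our choice of $C$ makes its middle term the largest. This proves the claim. Since $X=N/d^3$, Theorem \ref{Main} follows. \qed

\section{Proof of Corollary \ref{MainCor}}\label{CorSection}

Insert \eqref{MainBound} into Lemma \ref{Setup}. The series $\sum_{d,m}(d^3m^2)^{-3/4}$ converges, and $N\leq P^{3/2+\varepsilon}k^2$. Hence
\[
L\left(\tfrac12,\Sym^2f\otimes\rho\right)\lle P^{1/10}N^{9/20}+P^{1/6}k^{2/3}N^{1/4}\lle P^{31/40}k^{9/10}+P^{13/24}k^{7/6}.
\]
As $\varepsilon$ is arbitrary, this is the first assertion. The right side equals
\[
P^{3/4}k\left(\left(\frac{P^{1/4}}k\right)^{1/10}+\left(\frac k{P^{5/4}}\right)^{1/6}\right).
\]
For $P^{1/4+\eta}<k<P^{5/4-\eta}$ the bracket is $O(P^{-\eta/10})$. The second assertion follows, since $P^3k^4\leq P^8$. \qed

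\appendix

\section{The Partition of Unity}\label{AppDelta}

\begin{proof}[Proof of Lemma \ref{Delta}]
The series for $\omega$ is alternating with decreasing terms, so $\omega\geq0$. For $t\geq1$, the derivative bounds follow by termwise differentiation. For $t\leq1$, they follow in the same way from the Poisson summation identity
\[
1-\omega(t)=\sum_{j\in\Z}(-1)^je^{-\pi j^2t/2}=\sqrt{2/t}\,\sum_{j\in\Z}e^{-2\pi(j+1/2)^2/t}.
\]

The lattice $\Lambda=\{(c/C,\,C(cx-a)):a,c\in\Z\}$ has covolume one, so its dual is its rotation by a right angle. Poisson summation gives $\sum_{v\in\Lambda}e^{-\pi|v|^2/2}=2\sum_{v\in\Lambda}e^{-2\pi|v|^2}$. Separating $v=0$, we obtain
\[
1=\sum_{0\neq v\in\Lambda}\left(e^{-\pi|v|^2/2}-2e^{-\pi|2v|^2/2}\right).
\]
The non-zero multiples of a primitive vector $v$ contribute $\omega(|v|^2)$. Up to sign, the primitive vectors are $(0,C)$ and those with $c\geq1$ and $(a,c)=1$.
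\end{proof}

\section{Gamma Functions}

Recall that $k\geq12$. Since $|\Gamma(k-2+it)|=|\Gamma(k-2-it)|$, we have
\begin{equation}\label{GammaSize}
|\gamma(2+it)|=k^{-3}\left|(k+it)(k-1+it)(k-2+it)\right|\leq(1+|t|/k)^3.
\end{equation}

\begin{lemma}\label{Gamma}
If $1\leq T\leq k^{4/5}$ and $t\lle T$, then $\frac{d^j}{dt^j}\gamma(2+it)\ll_jZ^{O(j+1)}T^{-j/2}$ for $j\geq0$.
\end{lemma}

\begin{proof}
Stirling's formula for $\Gamma'/\Gamma$ and its derivatives gives
\[
\frac d{dt}\log\gamma(2+it)=i\log\left(1+\frac{t^2}{k^2}\right)+O\left(\frac1k\right)\lle T^{-1/2},\qquad\frac{d^j}{dt^j}\log\gamma(2+it)\ll_jk^{1-j}\leq T^{-j/2}\quad(j\geq2).
\]
Now use \eqref{GammaSize} and the chain rule.
\end{proof}

\section{Oscillatory Integrals}

\begin{lemma}\label{Preserve}
Let $h(y)=w(y)e(\tau/y)$, where $w$ is flat and supported on $[\frac14,4]$, and $\tau$ is real with $|\tau|\leq ZT$. Suppose that $Z^L\leq T\leq k^{4/5}$, where $L$ is large in terms of the exponent in the flatness of $w$. Then
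\[
h^*(y)=H(y)e(\tau/y)+O(P^{-\infty}y^{-2})\qquad(y>0),
\]
where $H$ is $\sqrt T$-flat and supported on $[\frac1{16},16]$.
\end{lemma}

\begin{proof}
Integration by parts gives $\tilde h(2+it)\ll_jZ^{O(j+1)}T^j(1+|t|)^{-j}$. So, with error $O(P^{-\infty}y^{-2})$, we may replace $\gamma(2+it)$ by a smooth truncation $\gamma_0(t)$ supported on $t\lle T$. This truncation satisfies the bounds of Lemma \ref{Gamma} on all of $\R$. It remains to study
\[
I(y)=\frac1{2\pi}\int_0^\infty\!\!\int_\R\gamma_0(t)h(\xi)\left(\frac\xi y\right)^{2+it}dt\,\frac{d\xi}\xi.
\]
If $y\notin[\frac18,8]$, then $|\log(\xi/y)|\geq\log2$. Each integration by parts in $t$ then gains a factor $Z^{O(1)}T^{-1/2}\leq Z^{-1}$, so $I(y)=O(P^{-\infty}y^{-2})$. After a smooth cutoff, it is thus enough to show that $I(y)e(-\tau/y)$ is $\sqrt T$-flat on $[\frac1{16},16]$.

Substitute $t=2\pi\tau/y+p\sqrt T$ and $\xi=ye^v$, where $v=q/\sqrt T$. Then
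\[
I(y)e\left(-\frac\tau y\right)=\frac1{2\pi}\iint\gamma_0\left(\frac{2\pi\tau}y+p\sqrt T\right)\cdot w(ye^v)e^{2v}e\left(\frac{E(q)}y\right)\cdot e^{ipq}\,dp\,dq,\qquad E(q)=\tau(e^{-v}-1+v).
\]
On the support $v$ is bounded, so $E\lle q^2$, $E'\lle|q|$ and $E''\lle1$. Differentiate $j$ times in $y$. The result is a sum of $O_j(1)$ integrals $\iint a(p)b(q)e^{ipq}\,dp\,dq$, where $a$ and $b$ have compact support and
\[
a^{(n)}(p)\ll Z^{O(n+j+1)}T^{j/2}\quad(n\geq0),\qquad b(q),\,b''(q)\ll Z^{O(j+1)}(1+q^2)^{j+1}.
\]
Integrating by parts, first in $q$ and then in $p$, turns each of them into
\[
\iint\left(1-\partial_p^2\right)^{j+2}\left[\frac{a(p)}{1+p^2}\right]\frac{b(q)-b''(q)}{(1+q^2)^{j+2}}\,e^{ipq}\,dp\,dq\ll_jZ^{O(j+1)}T^{j/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Integral}
Let $1\leq T\leq P^{O(1)}$, and let $H$ be $\sqrt T$-flat and supported on a fixed compact interval $I\subset\R^+$. For real $D$ and real $\tau\lle T$,
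\[
\int_IH(y)\,e\left(Dy+\frac\tau y\right)dy\lle\min\left\{\frac{\sqrt T}{\sqrt T+|D|+|\tau|},\frac{T^2}{D^2}\right\}.
\]
\end{lemma}

\begin{proof}
The second derivative of $H(y)e(\tau/y)$ is $\lle T^2$, which gives the second bound. For the first, put $\phi(y)=Dy+\tau/y$. Integrate by parts once, using
\[
e(\phi)=\frac{(\sqrt T+\partial_y)\,e(\phi)}{\sqrt T+2\pi i\phi'}.
\]
Since $H'\lle\sqrt T$ and $\phi''\lle T$, the integral is
\[
\lle\int_I\frac{\sqrt T\,dy}{\sqrt T+|D-\tau y^{-2}|}.
\]
If $|D|$ exceeds a large constant times $|\tau|$, this is $\ll\sqrt T/(\sqrt T+|D|)$. Otherwise $D\ll|\tau|$, and the substitution $z=y^{-2}$ bounds it by $O\bigl(\min\{1,\sqrt T/|\tau|\}\log P\bigr)$. In both cases the first bound follows.
\end{proof}

\end{document}
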